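\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\Code}{\mathsf{C}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\title{Linear-Programming Decoding of Nonbinary Expander Codes up to the List-Decoding Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every rate $R$ and every $\varepsilon>0$, we construct expander codes over a constant-size alphabet, of relative distance at least $1-R-\varepsilon$, together with a linear program of linear size. The program returns the nearest codeword whenever that codeword is within relative distance $1-R-\varepsilon$ of the received word and is closer than every other codeword by a margin $\varepsilon$. In particular, it corrects a fraction approaching $(1-R)/2$ of arbitrary errors, and a fraction approaching $1-R$ of errors with random values. Both fractions are optimal. For binary codes, the same method reaches the Zyablov radius.
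\end{abstract}

\section{Introduction}

Linear-programming (LP) decoding was introduced by Feldman, Wainwright and Karger~\cite{FWK}, and was extended to nonbinary codes in~\cite{FSBG}. The decoder optimizes over a polytope described by local constraints. An integral optimum is automatically a nearest codeword. Failures come from fractional points, called \emph{pseudocodewords}, which arise from codewords on covers of the Tanner graph~\cite{VK}.

LP decoding corrects a constant fraction of errors in binary expander codes~\cite{FMSSW}, and it achieves the capacity of memoryless symmetric channels~\cite{FS}. Skachek~\cite{Sk} showed that it corrects about a quarter of the designed distance of nonbinary expander codes. Over large alphabets and at rate $R$, this is a fraction $(1-R)^2/16$ of the symbols. He asked whether LP methods can match the combinatorial decoders, which reach half of the designed distance. Tightening the polytope does not always help: for random LDPC codes, even linearly many rounds of the standard hierarchies leave the correctable fraction small~\cite{GL}.

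Other decoders go much further. Codes based on the construction of Alon, Edmonds and Luby (AEL)~\cite{AEL} can be decoded from a fraction close to $(1-R)/2$ of errors~\cite{GI},~\cite{RS}. List decoding up to the capacity $1-R$ was achieved in~\cite{GR}. AEL codes were later list decoded by rounding semidefinite programs, first to the Johnson radius~\cite{JST} and then to capacity~\cite{JMST}, and also by regularity lemmas~\cite{ST},~\cite{JS}. In this range pseudocodewords look like a serious obstacle for an LP. A codeword on a double cover of the graph gives a fractional point that agrees with a suitable received word in half of the positions, whatever the rate.

In this paper we show that LP decoding nevertheless reaches the list-decoding capacity. We construct nearly-MDS codes and a local polytope of linear size with the following property. If a codeword is within relative distance $1-R-\varepsilon$ of the received word, and every other codeword is farther by at least $\varepsilon$, then that codeword is the unique optimum (Theorem~\ref{thm:main}). No rounding or list processing is involved. To our knowledge, no LP decoder was previously known to reach even the unique-decoding limit $(1-R)/2$.

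The proof does not use a dual witness. It describes all pseudocodewords of low cost, by building the code on a group with Kazhdan's property~(T). This property forces such a pseudocodeword to come from a cover with few sheets. The group is chosen so that all such covers are trivial, and local testability then turns each sheet into a codeword.

Several ingredients are borrowed. The outer code is the locally testable code of Dinur, Evra, Livne, Lubotzky and Mozes~\cite{DELLM} (see also~\cite{PK}), in the four-partite form of~\cite{LZ}. The AEL transformation was applied to locally testable codes in~\cite{KMRS}. The role of small covers in agreement testing was identified by Dikstein and Dinur~\cite{DD}, and complexes without small covers were used in~\cite{DDL} and~\cite{KOW}, the latter exploiting generators of large prime order. Our treatment of covers adapts an argument of Kun and Thom~\cite{KT}.

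Section~\ref{sec:code} defines the codes and Section~\ref{sec:lp} the decoder. Section~\ref{sec:list} bounds the number of codewords near a received word, and Section~\ref{sec:covers} excludes small covers. These results are combined in Section~\ref{sec:structure} to describe pseudocodewords. The decoding guarantees are proved in Section~\ref{sec:main} and discussed in Section~\ref{sec:discussion}.

\section{Code Construction}
\label{sec:code}

Fix $R\in(0,1)$, $\varepsilon\in(0,1-R)$ and an integer $\ell\ge1$. Put $\beta=\varepsilon/4$ and $\rho=R+3\beta$, so that $\rho+\beta=R+\varepsilon$. The value $\ell=1$ suffices except for the binary codes in Section~\ref{sec:main}.

\subsection{The groups}

Let $p\ge17$ be a prime, specified below. Let $\Gamma\le\mathrm{SL}_3(\ff_p[\zeta])$ be generated by the elementary matrices
\[
e_{12}(1),\qquad e_{23}(1),\qquad e_{31}(\zeta),
\]
each of order $p$. Taking commutators gives $e_{32}(\zeta)$, and then $e_{12}(\zeta^i)$ for all $i$, so $\Gamma$ is infinite. Throughout, $G$ is the image of $\Gamma$ modulo some $\zeta^j$, $j\ge1$, and $n=|G|$. Thus $n$ takes arbitrarily large values. Each $G$ is a $p$-group, because it is unitriangular modulo~$\zeta$.

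List the $3p$ elements of the three cyclic subgroups, with multiplicity, and let $P$ be their average. The next lemma is a known case of property~(T)~\cite{EJ}.

\begin{lemma}
\label{lem:gap}
In every unitary representation of $\Gamma$, the spectrum of $P$ lies in $[0,5/6]\cup\{1\}$. The eigenspace of $1$ consists of the invariant vectors.
\end{lemma}

\begin{IEEEproof}
Let $\Pi_i$ be the projection onto the vectors fixed by the $i$th generator, and let $Q_i=1-\Pi_i$. Any two generators generate a Heisenberg group of order $p^3$. Its irreducible representations have dimension $1$ or $p$. In the latter, $\Pi_i$ and $\Pi_j$ project onto lines whose angle has cosine $p^{-1/2}$. So the nonzero spectrum of $Q_i+Q_j$ is at least $1-p^{-1/2}$, which gives
\[
Q_iQ_j+Q_jQ_i\ge-p^{-1/2}(Q_i+Q_j).
\]
For $Q=Q_1+Q_2+Q_3$ we obtain $Q^2\ge(1-2p^{-1/2})Q\ge Q/2$. Finally, $P=1-Q/3$.
\end{IEEEproof}

Let $\Lambda=\Gamma_1\times\Gamma_2$ be the product of two copies of $\Gamma$, and let $P_1,P_2$ be the two copies of $P$. The group $\Lambda$ acts on $G$ by $(a,b)v=avb^{-1}$. Each factor acts transitively.

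A \emph{$\Lambda$-space} is a $\sigma$-finite measure space with a measure-preserving action of $\Lambda$. We write $|Z|$ for the measure of a subset of such a space, and $E$ for the projection of $L^2$ onto the invariant functions. With the uniform measure, $G$ is an ergodic probability $\Lambda$-space.

\subsection{Local codes and constants}

We use the following fact from~\cite[Sec.~5]{DELLM}. There are $\delta,\kappa\in(0,1]$ and an integer $d_0$, depending only on $\beta$, such that for every large multiple $D$ of $d_0$ there is a linear code $C_0\subseteq\ff_2^D$ of rate at least $1-\beta/8$ and relative distance at least $\delta$ that is \emph{agreement testable}. This means that if all rows of a matrix $U$ and all columns of a matrix $V$ lie in $C_0$, then some $W\in C_0\otimes C_0$ satisfies
\begin{multline}
\kappa\Big(\Pr_i[W_{i\cdot}\ne U_{i\cdot}]+\Pr_j[W_{\cdot j}\ne V_{\cdot j}]\Big)\\
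\le\Pr_{i,j}[U_{ij}\ne V_{ij}].
\label{eq:agree}
\end{multline}

Set
\begin{gather*}
s=\lceil(2+\log_2\ell)/\beta\rceil,\qquad L=2^{s\ell},\qquad\eta=\delta^4/2,\\
\sigma=\eta\beta^2/8,\quad M=4\ell L/\sigma,\quad K=1+\lfloor(1+\sqrt{2M})^M\rfloor.
\end{gather*}
None of these depends on $p$. Now fix a prime $p\ge\max\{K,17\}$ and an integer $k$ such that $\lambda=(5/6)^k$ satisfies
\begin{equation}
\lambda\le\min\Big\{\kappa/4,\ \delta^2/2,\ \sqrt{\sigma/(K2^K)}\Big\}.
\label{eq:lambda}
\end{equation}

Expand $P_1^k$ as an average of $(3p)^k$ elements of $\Gamma_1$. Repeat this list to obtain $a_1,\dots,a_D$, where $D$ is a length for which $C_0$ exists. Let $b_1,\dots,b_D$ be the same list in $\Gamma_2$. Let $d\ge D^2/\beta$ be a multiple of $D^2$, and let $h_1,\dots,h_d$ list each product $a_ib_j$ equally often. We are free to take $d$ as large as we wish.

The operator $(T\phi)(v)=\avg_i\phi(h_iv)$ equals $P_1^kP_2^k$ and is self-adjoint. By Lemma~\ref{lem:gap}, on every $\Lambda$-space,
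\begin{equation}
\|T^j-E\|\le\lambda^j .
\label{eq:mix}
\end{equation}
In particular, $T^j\phi\to E\phi$ almost everywhere (a.e.) for $\phi\in L^2$.

Put $t=\lfloor(\rho-\beta)sd/D^2\rfloor$ and define two alphabets,
\[
\Theta=(\ff_2^{D\times D})^t,\qquad\Sigma=(\ff_2^s)^d .
\]

\begin{lemma}
\label{lem:inner}
There is an $\ff_2$-linear map $\Enc:\Theta\to(\ff_2^s)^d$ such that:
\begin{enumerate}
\item the images of distinct elements agree in fewer than $\rho d$ coordinates;
\item for any sets $\cL_1,\dots,\cL_d\subseteq\ff_2^s$ of size at most $\ell$, at most $L$ elements $\vartheta\in\Theta$ have $\Enc(\vartheta)_i\in\cL_i$ for at least $\rho d$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose the map at random, and fix the sets $\cL_i$. A nonzero $\vartheta$ meets the condition in 2) with probability at most $\chi=(2\ell)^d2^{-\rho sd}$, and $|\Theta|\chi\le2^{-d}$. Taking all $\cL_i=\{0\}$ shows that 1) fails with probability at most $2^{-d}$.

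If 2) fails, then $s\ell+1$ linearly independent elements meet the condition for some choice of sets. This has probability at most $2^{s\ell d}2^{-d(s\ell+1)}=2^{-d}$.
\end{IEEEproof}

\subsection{The code}

Let $\Lambda$ act on a set $Y$, and let $z:Y\to\Theta$. We say that $z$ is \emph{valid at $v$} if the four arrays
\[
z^{ee'}(v)=\big(z(a_i^{-e}b_j^{-e'}v)_{ij}\big)_{i,j},\qquad e,e'\in\{0,1\},
\]
lie in $(C_0\otimes C_0)^t$. An \emph{outer codeword} is a function that is valid everywhere; on a $\Lambda$-space, it is measurable and valid a.e. Its \emph{folding} is the word $c_z:Y\to\Sigma$ given by
\[
c_z(v)=\big(\Enc(z(h_i^{-1}v))_i\big)_{i=1}^d .
\]
Equivalently, $\Enc(z(u))_i=c_z(h_iu)_i$. Our code is
\[
\Code=\{c_z:\ z\text{ is an outer codeword on }G\}\subseteq\Sigma^n .
\]
It is $\ff_2$-linear, and can be constructed in time polynomial in $n$.

\begin{lemma}
\label{lem:support}
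Let $z$ be an outer codeword on a $\Lambda$-space, and suppose that $N=\{z\ne0\}$ has finite measure. Then $\Lambda N$ has finite measure. On an ergodic probability space, either $|N|=0$ or $|N|\ge\eta$.
\end{lemma}

\begin{IEEEproof}
If $z(v)\ne0$, then $z(v)_{ij}\ne0$ for at least a fraction $\delta^2$ of the pairs $(i,j)$. For each such pair, $z^{11}(a_ib_jv)$ is nonzero, so at least a fraction $\delta^2$ of its entries are nonzero. Hence $T^2\one_N\ge\delta^4\one_N$.

Let $I$ be an invariant set and $\phi=E\one_N$. By~(\ref{eq:mix}),
\[
\delta^4|N\cap I|\le\|T\one_{N\cap I}\|^2\le\int_{N\cap I}\phi+\lambda^2|N\cap I| .
\]
Take $I=\{\phi<\eta\}$. Since $\lambda^2\le\delta^4-\eta$, we get $|N\cap I|=0$. Thus $\phi\ge\eta$ a.e.\ on $\Lambda N$, and $|\Lambda N|\le|N|/\eta^2$. In the ergodic probability case, $\phi$ is the constant $|N|$.
\end{IEEEproof}

\begin{proposition}
\label{prop:params}
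The code $\Code$ has rate at least $R$ and relative distance at least $1-R-\varepsilon$.
\end{proposition}

\begin{IEEEproof}
Validity at one position imposes at most $\beta tD^2$ binary constraints. Also $tD^2\ge(\rho-2\beta)sd$. The rate is therefore at least $(1-\beta)(\rho-2\beta)\ge R$.

Let $z\ne0$ and $Z=\{c_z=0\}$. By Lemmas~\ref{lem:inner} and~\ref{lem:support}, $T\one_Z\le\rho$ on a set of measure at least $\eta$. If $|Z|>\rho+\beta$, then~(\ref{eq:mix}) gives $\eta\beta^2\le\lambda^2$, contrary to~(\ref{eq:lambda}).
\end{IEEEproof}

We also need local testability. The proof follows~\cite{DELLM} and is given in the Appendix.

\begin{proposition}
\label{prop:ltc}
If $z:G\to\Theta$ is invalid at $m<\kappa\delta n/(80D)$ positions, then $z$ differs from some outer codeword in at most $t(8D+1)m$ positions.
\end{proposition}

\section{Linear-Programming Decoder}
\label{sec:lp}

The \emph{view} of $z$ at $v$ is the element $x\in\Theta^\Lambda$ with $x(g)=z(gv)$. The view at $gv$ is then the shift $gx$, where $(gx)(h)=x(hg)$.

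Let $\Omega\subseteq\Theta^\Lambda$ be the set of outer codewords on $\Lambda$, which acts on itself by left multiplication. This set is compact and shift-invariant, and $x\mapsto x(1)$ is an outer codeword on $\Omega$. Write $\pi(x)=c_x(1)$, so that $\pi$ maps the view of $z$ at $v$ to $c_z(v)$.

Let $S\subset\Lambda$ be the union of the six cyclic generating subgroups, and let $B_r=S^r$ be the ball of radius $r$. For $r\ge4k$, let $\Omega_r$ be the set of patterns $x\in\Theta^{B_r}$ that are valid at every point of $B_{r-2k}$.

The LP has a variable $w_{v,x}\ge0$ for each $v\in G$ and $x\in\Omega_r$, and a variable $f_v^{(\alpha)}$ for each $v\in G$ and $\alpha\in\Sigma$. Given costs $\gamma_v^{(\alpha)}\in[0,1]$, it minimizes
\[
\gamma(f)=\frac1n\sum_{v\in G}\sum_{\alpha\in\Sigma}\gamma_v^{(\alpha)}f_v^{(\alpha)}
\]
subject to
\begin{align}
\sum_xw_{v,x}&=1,\qquad f_v^{(\alpha)}=\sum_{x:\,\pi(x)=\alpha}w_{v,x},
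\label{eq:lp1}\\
\sum_{x:\,(gx)|_{B_{r-1}}=x'}w_{v,x}&=\sum_{x:\,x|_{B_{r-1}}=x'}w_{gv,x}
\label{eq:lp2}
\end{align}
for all $v\in G$, $\alpha\in\Sigma$, $g\in S$ and $x'\in\Theta^{B_{r-1}}$.

This is a local polytope of the kind used in~\cite{FS} and~\cite{Sk}. Each vertex of a bounded-degree expander carries a distribution $w_v$ on local codewords, and adjacent vertices must agree on their overlap. For fixed $r$, there are $O(n)$ variables and constraints.

Iterating~(\ref{eq:lp2}) shows that, for $g\in B_\tau$, the law of $(gx)|_{B_{r-\tau}}$ under $w_v$ equals the law of $x|_{B_{r-\tau}}$ under $w_{gv}$.

Each codeword $c$ gives a feasible point, in which $w_v$ is concentrated on the view at $v$. Its cost is $\gamma(c)=\avg_v\gamma_v^{(c(v))}$. The decoder outputs the word described by the optimal $f$ if this $f$ is integral, and fails otherwise. It has the usual nearest-neighbor certificate.

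\begin{proposition}
A feasible point with integral $f$ is the point of a codeword. Hence any output of the decoder is a codeword of minimum cost.
\end{proposition}

\begin{IEEEproof}
Under $w_v$, the coordinate $\Enc(x(1))_i=\pi(h_ix)_i$ has the same law as $\pi(x)_i$ under $w_{h_iv}$, so it is deterministic. Since $\Enc$ is injective, $x(1)$ takes a single value $z(v)$. Consistency then gives $x(g)=z(gv)$ for $g\in B_r$. Thus $z$ is valid everywhere.
\end{IEEEproof}

{\em Definition:} For $\theta\in[0,1]$, the costs are \emph{$\theta$-peaked} if, for each $v$, the list $\cL(v)=\{\alpha:\gamma_v^{(\alpha)}<\theta\}$ has at most $\ell$ elements.

For a received word $y$, the \emph{Hamming costs} are $\gamma_v^{(\alpha)}=0$ if $\alpha=y(v)$ and $1$ otherwise. They are $1$-peaked, and $\gamma(c)$ is the relative Hamming distance $\dist(y,c)$.

\section{Bounding the Number of Nearby Codewords}
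\label{sec:list}

We need a bound on the list size that holds on every probability $\Lambda$-space. The argument is in the spirit of the regularity methods of~\cite{ST} and~\cite{JS}.

\begin{lemma}
\label{lem:list}
Let $z_1,\dots,z_K$ be outer codewords on a probability $\Lambda$-space $Y$. Let $\cL(v)\subseteq\Sigma$ be measurable lists of size at most $\ell$, and let $A_i=\{v:c_{z_i}(v)\in\cL(v)\}$. Then, for a.e.\ $v$, either $E\one_{A_i}(v)<\rho+\beta$ for some $i$, or two of the $z_i$ agree on the whole orbit $\Lambda v$.
\end{lemma}

\begin{IEEEproof}
The data take finitely many values, so we may replace $Y$ by the shift space of their joint views and apply the ergodic decomposition. Neither step changes $E\one_{A_i}=\lim_jT^j\one_{A_i}$. We may therefore assume that $Y$ is ergodic.

Suppose that $|A_i|\ge\rho+\beta$ for all $i$, and that no two $z_i$ are equal a.e. By Lemma~\ref{lem:support}, any two differ on a set of measure at least $\eta$.

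Work in $L^2(Y\times\Sigma)$, with counting measure on $\Sigma$. Let $\phi_i$ be the indicator of $\{(v,c_{z_i}(v)):v\in A_i\}$. For nonempty $J\subseteq\{1,\dots,K\}$, let $\phi_J=\max_{j\in J}\phi_j$. Then $\|\phi_i\|^2\le1$ and $\|\phi_J\|^2\le\ell$. Moreover, $\langle\phi_i,\phi_J\rangle=|A_{i,J}|$, where
\[
A_{i,J}=\{v\in A_i:\ c_{z_i}(v)=c_{z_j}(v)\text{ for some }j\in J\}.
\]
Call $u$ \emph{typical} if $T\one_{A_{i,J}}(u)$ is within $\beta/2$ of $|A_{i,J}|$ for all $i$ and $J$. By~(\ref{eq:lambda}),~(\ref{eq:mix}) and Chebyshev's inequality, the other points have measure at most $4K2^K\lambda^2/\beta^2\le\eta/2$.

Let $u$ be typical, and partition the indices $i$ according to the value $z_i(u)$. Since $T\one_{A_i}(u)\ge\rho$ for every $i$, Lemma~\ref{lem:inner} shows that there are at most $L$ blocks. Let $J$ be a block, $j\in J$ and $i\notin J$. The words $\Enc(z_i(u))$ and $\Enc(z_j(u))$ agree in every coordinate $i'$ with $h_{i'}u\in A_{i,J}$. Therefore
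\[
\langle\phi_i,\phi_J\rangle\le\rho+\beta/2,\qquad\langle\phi_j,\phi_J\rangle\ge\rho+\beta .
\]

Consider the positive semidefinite quadratic form
\[
Q(\phi)=\int_{u\text{ typical}}\ \sum_{J\text{ a block at }u}\langle\phi,\phi_J\rangle^2\,du .
\]
Its trace is at most $\ell L$, and $Q(\phi_i-\phi_j)\ge(\eta/2)(\beta/2)^2=\sigma$ for $i\ne j$. At most $M$ of its eigenvalues exceed $\sigma/4$. The remaining eigenvalues contribute at most $\sigma/2$ to $Q(\phi_i-\phi_j)$.

Project the $\phi_i$ onto the eigenvectors with eigenvalue above $\sigma/4$, and use the norm $\sqrt Q$. We obtain $K$ points in a ball of radius $\sqrt{\ell L}$ and dimension at most $M$, at mutual distances at least $\sqrt{\sigma/2}$. Comparing volumes gives $K\le(1+\sqrt{2M})^M$, a contradiction.
\end{IEEEproof}

\section{Excluding Small Covers}
\label{sec:covers}

We will let the radius $r$ tend to infinity. Let $(G_r)$ be any sequence of the groups $G$, with repetitions allowed. Fix a nonprincipal ultrafilter on the indices $r$. Limits in $r$, and the phrase ``for most $r$'', refer to this ultrafilter.

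Let $X$ be the ultraproduct of the sets $G_r$, with its Loeb probability measure. We use two standard facts~\cite{ES}:
\begin{itemize}
\item A uniformly bounded sequence of functions on the $G_r$ defines a measurable function on $X$, whose integral is the limit of the averages.
\item Every measurable function on $X$ with finitely many values agrees a.e.\ with one that is defined by such a sequence.
\end{itemize}
The space $X$ is a $\Lambda$-space. It is ergodic under each of $\Gamma_1$ and $\Gamma_2$, by the second fact, Lemma~\ref{lem:gap} and transitivity on $G_r$.

{\em Definition:} An \emph{$m$-cover} is a measurable action of $\Lambda$ on $Y=X\times\{1,\dots,m\}$, defined a.e., in which each $g\in\Lambda$ maps the fiber over $v$ bijectively to the fiber over $gv$. A \emph{section} is a measurable set with one point in a.e.\ fiber.

\begin{proposition}
\label{prop:cover}
If $m<p$, then every $m$-cover is a disjoint union of $m$ invariant sections.
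\end{proposition}

\begin{IEEEproof}
We ignore null sets. A $\Gamma_2$-invariant subset of $Y$ has constant fiber size. So $Y$ splits into at most $m$ minimal $\Gamma_2$-invariant sets, which $\Gamma_1$ permutes. An element of order $p$ acts trivially on fewer than $p$ objects, so these sets are also $\Gamma_1$-invariant. The same holds with the two factors exchanged. Passing to one of these sets, we may assume that $Y$ is ergodic under each factor. We must show that $m=1$.

{\em Step 1: Lifts.} Let $Y_r=G_r\times\{1,\dots,m\}$. A \emph{lift} of $g\in G_r$ is a permutation of $Y_r$ that maps the fiber over $v$ to the fiber over the group product $gv$, for all $v$. The distance between two permutations that permute the fibers is the fraction of fibers on which they differ. This metric is bi-invariant.

Represent the action of each $g\in S$ on $Y$ by permutations $\hat g$ of $Y_r$ that induce the action of $g$ on $G_r$. The \emph{defect} of a lift $\psi$ is the average distance between $\psi\hat b$ and $\hat b\psi$, over the $3p$ terms $b$ of $P_2$. Call a sequence of lifts \emph{exact} if its defects tend to $0$.

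Exact sequences, identified when their distance tends to $0$, form a group $H$. Its elements act on $Y$ and commute with $\Gamma_2$. The set on which two of them agree is $\Gamma_2$-invariant, so distinct elements of $H$ differ a.e.\ and are at distance $1$. In particular, at most $m$ elements of $H$ are lifts of the identity. The three generators of $\Gamma_1$ give elements of $H$ whose $p$th powers are trivial.

{\em Step 2: Every sequence of lifts with defect at most $1/240$ is within distance $1/10$ of an exact sequence.} Let the sequence lift $g=(g_r)$. Let $Z$ be the space of pairs $(v,\varphi)$, where $\varphi$ is a bijection from the fiber over $v$ to the fiber over $gv$. Give $Z$ the measure of $X$ times counting measure. The group $\Gamma_2$ acts on $Z$ by $b(v,\varphi)=(bv,b\varphi b^{-1})$.

Our sequence is a section of $Z$. Its indicator $\phi$ has norm $1$, and $\langle\phi,(1-P_2)\phi\rangle\le1/240$. By Lemma~\ref{lem:gap}, the $\Gamma_2$-invariant part $\bar\phi$ of $\phi$ satisfies $\|\phi-\bar\phi\|^2\le1/40$. So the invariant set $\{\bar\phi>1/2\}$ differs from the section in measure at most $1/10$. Its fiber size is a constant integer, which must then be $1$. This invariant section is represented by the required exact sequence.

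{\em Step 3: A finite group of lifts.} Let $F_r$ be the set of lifts of defect at most $1/240$. By Steps 1 and 2, a sequence $\psi$ of elements of the $F_r$ determines a unique $[\psi]\in H$ within distance $1/10$. Every element of $H$ arises in this way. The triangle inequality gives:
\begin{itemize}
\item $[\psi]=[\psi']$ if and only if $\psi_r$ and $\psi'_r$ are at distance below $1/2$ for most $r$;
\item $[\psi][\psi']=[\psi'']$ if and only if $\psi_r\psi'_r$ and $\psi''_r$ are at distance below $1/2$ for most $r$.
\end{itemize}
We apply \L o\'s's theorem to these two relations on $F_r$. For most $r$, the first is an equivalence relation, and the second makes the set of classes a finite group $H_r$. Sending a lift of $g$ to $g$ is a homomorphism $H_r\to G_r$ whose kernel has at most $m$ elements. The generators of $\Gamma_1$ give elements of $H_r$ whose $p$th powers are trivial.

Let $H'_r$ be generated by these three elements. It maps onto $G_r$. The kernel has fewer than $p$ elements, so conjugation by each generator fixes it pointwise. Hence $H'_r$ is a central extension of a $p$-group, and is nilpotent. A finite nilpotent group generated by $p$-elements is a $p$-group. The kernel is therefore trivial, and $H'_r\cong G_r$.

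{\em Step 4: An invariant section.} For $g\in G_r$, let $\psi_g$ have least defect in the class of $H'_r$ that corresponds to $g$. For every sequence $(g_r)$, the sequence $(\psi_{g_r})$ is exact, because by Step 2 it is equivalent to an exact sequence.

Let $a$ be a generator of $\Gamma_1$. The exact sequences $(\hat a\psi_{g_r})$ and $(\psi_{ag_r})$ define the same element of $H$. Taking the worst $g_r$, we see that the distance between $\hat a\psi_g$ and $\psi_{ag}$ tends to $0$ uniformly in $g$.

By averaging, there is $y_r\in Y_r$ such that $\hat a\psi_gy_r=\psi_{ag}y_r$ for all three generators and all but a vanishing fraction of the $g\in G_r$. The sets $\{\psi_gy_r:g\in G_r\}$ have one point in each fiber, so they define a $\Gamma_1$-invariant section of $Y$. Since $Y$ is $\Gamma_1$-ergodic, $m=1$.
\end{IEEEproof}

\section{Structure of Pseudocodewords}
\label{sec:structure}

Let $\theta_r$-peaked costs be given on each $G_r$. In the limit they define costs $\gamma_v^{(\alpha)}$ on $X$, a number $\theta=\lim\theta_r$, and lists $\cL(v)$ of size at most $\ell$. We have $\gamma_v^{(\alpha)}\ge\theta$ for $\alpha\notin\cL(v)$.

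{\em Definition:} A \emph{limit pseudocodeword} is a measurable family $(\mu_v)_{v\in X}$ of probability measures on $\Omega$ such that $\mu_{gv}=g\mu_v$ for all $g\in\Lambda$ and a.e.\ $v$. Its cost is
\[
\gamma(\mu)=\int_X\int_\Omega\gamma_v^{(\pi(x))}\,d\mu_v(x)\,dv .
\]

A sequence of codewords $c_r$ on the $G_r$ gives a limit pseudocodeword concentrated on the views of the underlying outer codewords. We call it \emph{genuine}. Its cost is $\lim\gamma(c_r)$.

\begin{theorem}
\label{thm:structure}
Every limit pseudocodeword is a convex combination of fewer than $K$ genuine ones and at most one further limit pseudocodeword, whose cost is at least $\theta(1-R-\varepsilon)$.
\end{theorem}

\begin{IEEEproof}
The measure $d\mu_v(x)\,dv$ makes $X\times\Omega$ a probability $\Lambda$-space. Let $A=\{(v,x):\pi(x)\in\cL(v)\}$, and let $I$ be the invariant set on which $E\one_A\ge\rho+\beta$. Write $I_v$ for its fiber over $v$.

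The complement $I^c$ satisfies
\[
|A\cap I^c|=\int_{I^c}E\one_A\le(R+\varepsilon)|I^c| .
\]
By ergodicity of $X$, the mass $\mu_v(I_v)$ is constant a.e. So, if $|I^c|>0$, the normalized restriction to $I^c$ is a limit pseudocodeword of cost at least $\theta(1-R-\varepsilon)$.

It remains to decompose the restriction to $I$. Apply Lemma~\ref{lem:list} to $X\times\Omega^K$, with the measure $d\mu_v^{\otimes K}\,dv$ and the outer codewords $z_i=x_i(1)$. Since $E$ is the a.e.\ limit of $T^j$, the $i$th invariant average in that lemma is $E\one_A(v,x_i)$. Thus, for a.e.\ $v$, there is zero probability that $K$ independent samples from $\mu_v$ are distinct and all lie in $I_v$. The restriction of $\mu_v$ to $I_v$ therefore consists of fewer than $K$ atoms.

The number $m$ of atoms is invariant, and hence constant. Listing them in lexicographic order gives an $m$-cover. Since $m<K\le p$, Proposition~\ref{prop:cover} lets us relist them as $x_1(v),\dots,x_m(v)$, with $x_i(gv)=gx_i(v)$ a.e. The mass of each $x_i(v)$ is then constant as well.

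The function $v\mapsto x_i(v)(1)$ is an outer codeword on $X$ whose view at $v$ is $x_i(v)$. Represent it by functions $G_r\to\Theta$. They are invalid at a vanishing fraction of the positions. By Proposition~\ref{prop:ltc}, they can be changed into outer codewords in a vanishing fraction of the positions, which does not affect the limit. So each $x_i$ is genuine.
\end{IEEEproof}

\section{Decoding up to Capacity}
\label{sec:main}

We can now prove our main theorem.

\begin{theorem}
\label{thm:main}
For every $\xi>0$ there is a radius $r$, independent of $n$, such that the following hold for all $\theta\in[0,1]$ and all $\theta$-peaked costs. Put $\gamma^*=\theta(1-R-\varepsilon)$.
\begin{enumerate}
\item The optimal value of the LP is at least
\[
\min\Big\{\gamma^*,\ \min_{c\in\Code}\gamma(c)\Big\}-\xi .
\]
\item If $c\in\Code$ satisfies
\begin{equation}
\gamma(c)+\xi\le\min\Big\{\gamma^*,\ \min_{c'\in\Code\setminus\{c\}}\gamma(c')\Big\},
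\label{eq:margin}
\end{equation}
then the point of $c$ is the unique optimum of the LP.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Suppose that every $r\ge4k$ has a counterexample, on a group $G_r$. One of the two statements then fails for most $r$. Extend patterns by zeros, so that each $w_v$ is a measure on $\Theta^\Lambda$.

If 1) fails, take optimal solutions $w$. For $v=(v_r)\in X$, let $\mu_v$ be the weak limit of the $w_{v_r}$. By~(\ref{eq:lp2}) and the definition of $\Omega_r$, this is a limit pseudocodeword. Its cost is the limit of the optimal values, which contradicts Theorem~\ref{thm:structure}.

Suppose that 2) fails. The polytope is invariant under translation by a codeword, and translating the costs keeps them peaked. So we may assume that $c=0$ for each $r$. There is then a feasible point $w$, other than the zero codeword, with cost at most $\gamma(0)$. This point may be extremely close to the zero codeword, so we rescale it before taking the limit.

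{\em Step 1: The mass away from zero stabilizes.} For $\tau\le r$, let
\[
\varphi_r(\tau)=\avg_{v\in G_r}w_v\big(x|_{B_\tau}\ne0\big).
\]
By consistency, $\varphi_r(\tau)\le|B_\tau|\varphi_r(0)$. In particular, $\varphi_r(0)>0$.

Every compact open subset $Z$ of $\Theta^\Lambda\setminus\{0\}$ depends on finitely many coordinates and lies in some set $\{x|_{B_\tau}\ne0\}$. Hence
\[
\nu(Z)=\lim_r\ \avg_vw_v(Z)/\varphi_r(0)
\]
is finite. By compactness, this finitely additive function extends to a $\sigma$-finite measure. The measure $\nu$ is invariant and concentrated on $\Omega\setminus\{0\}$.

The set $\{x(1)\ne0\}$ has $\nu$-measure $1$, and its translates cover $\Omega\setminus\{0\}$. By Lemma~\ref{lem:support}, the total mass $\Phi$ of $\nu$ is finite. Thus the numbers $\Phi_\tau=\lim_r\varphi_r(\tau)/\varphi_r(0)$ increase to $\Phi<\infty$.

Let $\tau_r$ be the largest positive $\tau<r$ with $\varphi_r(\tau+1)/\varphi_r(0)\le\Phi+1/\tau$. It exists for most $r$, and $\tau_r\to\infty$. By monotonicity,
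\begin{equation}
\frac{\varphi_r(\tau_r+j)}{\varphi_r(0)}\to\Phi\qquad\text{for }j\in\{-1,0,1\}.
\label{eq:stable}
\end{equation}

{\em Step 2: Conditioning.} Let $w'_v$ be the restriction of $w_v$ to $\{x|_{B_{\tau_r}}\ne0\}$, divided by $\varphi_r(\tau_r)$. Let $m_r(v)$ be its total mass, so that $\avg_vm_r(v)=1$.

For $g\in S$, the events $\{x|_{B_{\tau_r}}\ne0\}$ and $\{(gx)|_{B_{\tau_r}}\ne0\}$ both lie between the corresponding events for the radii $\tau_r-1$ and $\tau_r+1$. By~(\ref{eq:lp2}) and~(\ref{eq:stable}), every set $Z$ that depends on finitely many coordinates satisfies
\begin{multline}
\avg_v\big|w'_v(g^{-1}Z)-w'_{gv}(Z)\big|\\
\le\frac{\varphi_r(\tau_r+1)-\varphi_r(\tau_r-1)}{\varphi_r(\tau_r)}\to0 .
\label{eq:almost}
\end{multline}
Taking $Z=\Theta^\Lambda$ shows that the unit vectors $\sqrt{m_r}\in L^2(G_r)$ are asymptotically invariant. By Lemma~\ref{lem:gap}, they approach the constant $1$. Hence $\avg_v|m_r(v)-1|\to0$.

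We can therefore normalize the $w'_v$ to probability measures at a vanishing average cost in total variation. By~(\ref{eq:almost}), their weak limits form a limit pseudocodeword $\mu$. For every fixed $\tau$,
\[
\int_X\mu_v\big(x|_{B_\tau}=0\big)\,dv=1-\Phi_\tau/\Phi .
\]
Letting $\tau\to\infty$ gives $\mu_v(\{0\})=0$ for a.e.\ $v$.

{\em Step 3: Comparing costs.} Once $\tau_r\ge2k$, the discarded patterns have $\pi(x)=0$. The cost of $w$ minus $\gamma(0)$ is therefore
\[
\varphi_r(\tau_r)\,\avg_v\int\big(\gamma_v^{(\pi(x))}-\gamma_v^{(0)}\big)\,dw'_v(x).
\]
This quantity is at most $0$, so $\gamma(\mu)\le\lim_r\gamma(0)$.

Now decompose $\mu$ by Theorem~\ref{thm:structure}. Since $\mu$ has no mass at $0$, each genuine component of positive weight comes from codewords that are nonzero for most $r$. By~(\ref{eq:margin}), these components and the remaining one all have cost at least $\lim_r\gamma(0)+\xi$. This is a contradiction.
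\end{IEEEproof}

For the Hamming costs we obtain the following.

\begin{corollary}
\label{cor:hamming}
Fix $\xi>0$, take $d$ so large that $q=|\Sigma|\ge8^{1/\xi}$, and take $r$ from Theorem~\ref{thm:main}.
\begin{enumerate}
\item The decoder outputs $c$ whenever $\dist(y,c)\le1-R-\varepsilon-\xi$ and $\dist(y,c')\ge\dist(y,c)+\xi$ for every other codeword $c'$.
\item It corrects every error pattern of relative weight at most $(1-R-\varepsilon-\xi)/2$.
\item Fix any set of at most $(1-R-\varepsilon-2\xi)n$ error positions, and let the error values be independent and uniform among the nonzero symbols. The decoder fails with probability at most $q2^{-n}$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Part 1) is Theorem~\ref{thm:main} with $\theta=1$. Part 2) follows from it and Proposition~\ref{prop:params}.

For 3), let $c$ be transmitted and put $n_0=\lfloor(R+\varepsilon)n\rfloor$. By 1), the decoder succeeds unless some $c'\ne c$ agrees with $y$ on a set $J$ of $\lceil(R+\varepsilon+\xi)n\rceil$ positions. Fix $J$, and let $i$ of its positions be error-free.

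Distinct codewords agree in at most $n_0$ positions. So we need $i\le n_0$, and at most $q^{n_0+1-i}$ codewords agree with $c$ on those $i$ positions. Each matches $y$ on the rest of $J$ with probability at most $(2/q)^{|J|-i}$. Summing over $c'$ and $J$ gives at most $4^nq^{1-\xi n}\le q2^{-n}$.
\end{IEEEproof}

Let $\mathsf h$ be the binary entropy function. The Zyablov radius is
\[
\delta_Z(R)=\max_{R\le R_0\le1}(1-R/R_0)\,\mathsf h^{-1}(1-R_0).
\]

\begin{corollary}
For every $R\in(0,1)$ and $\xi>0$, there are binary linear codes of unbounded length, rate at least $R$ and relative distance at least $\delta_Z(R)-\xi$, with an LP decoder of linear size that has the following property. It outputs $c$ whenever $\dist(y,c)\le\delta_Z(R)-2\xi$ and every other codeword is farther from $y$ by at least $\xi$.
\end{corollary}

\begin{IEEEproof}
Choose $R_0\in(R,1)$, $\theta<\mathsf h^{-1}(1-R_0)$ and $\varepsilon>0$ so that $\theta(1-R/R_0-\varepsilon)$ is positive and at least $\delta_Z(R)-\xi$. By the random coding argument of~\cite{ZP}, there is an $\ell$ with the following property. In every large dimension, some binary linear code has rate at least $R_0$, relative distance at least $\theta$, and at most $\ell$ codewords in each ball of relative radius $\theta$.

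Construct $\Code$ for the rate $R/R_0$ and this $\ell$, with $d$ large, and encode each symbol with such a binary code. Let $\gamma_v^{(\alpha)}$ be the relative distance between block $v$ of $y$ and the encoding of $\alpha$. These costs are $\theta$-peaked, and $\gamma(c)$ is the binary relative distance from $y$. Now apply Proposition~\ref{prop:params} and Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

Table~\ref{tab:compare} compares Corollary~\ref{cor:hamming} with the large-alphabet guarantee of~\cite{Sk}. The fraction $(1-R)/2$ is optimal for any decoder, by the Singleton bound. The fraction $1-R$ is optimal for random error values, by the converse to the channel coding theorem. Here one code and one LP approach both limits.

\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
Rate & 0.1 & 0.3 & 0.5 & 0.7 & 0.9\\
\hline\hline
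Arbitrary errors, \cite{Sk} & 5.06 & 3.06 & 1.56 & 0.56 & 0.06\\
Arbitrary errors, this paper & 45 & 35 & 25 & 15 & 5\\
Random values, this paper & 90 & 70 & 50 & 30 & 10\\
\hline
\end{tabular}
\caption{Limiting percentage of errors corrected by LP decoding over a large alphabet.}
\label{tab:compare}
\end{table}

Our codes differ from those of~\cite{Sk}, and the proof uses their algebraic structure as well as their expansion. The radii in the table were already attainable by other algorithms~\cite{GR},~\cite{JMST}. What is new is that a single linear program with local constraints is exact up to those radii.

Two limitations remain. First, the constants are very large, and the compactness argument gives no explicit bound on $r$. It would be useful to have a quantitative proof. Second, the margin $\xi$ may be any positive constant, but we do not show that it can be removed. When two codewords are nearly tied, we obtain only the estimate of the optimal value in part 1) of Theorem~\ref{thm:main}.

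\appendix

{\em Proof of Proposition~\ref{prop:ltc}.} The $t$ layers can be treated separately, so assume $t=1$. In this proof, $|\cdot|$ and norms use counting measure.

Form a graph with the $4n$ vertices $(v,e,e')$, where $v\in G$ and $e,e'\in\{0,1\}$. A \emph{row edge} with label $i$ joins $(v,0,e')$ to $(a_iv,1,e')$. A \emph{column edge} with label $j$ joins $(v,e,0)$ to $(b_jv,e,1)$. The graph is $2D$-regular. For each $v,i,j$, the four vertices $(a_i^eb_j^{e'}v,e,e')$ form a \emph{square} with labels $(i,j)$.

Give each vertex $u=(v,e,e')$ a matrix $W_u\in C_0\otimes C_0$. Initially $W_u=z^{ee'}(v)$ if this array lies in $C_0\otimes C_0$, and $W_u=0$ otherwise. A row edge with label $i$ is \emph{disputed} if the matrices at its ends differ in row $i$. Disputed column edges are defined in the same way. At the start, at most $8Dm$ edges are disputed.

Change one matrix at a time, as long as this reduces the number of disputed edges. The process stops after at most $8Dm$ steps. If no dispute remains, then $v\mapsto W_{(v,0,0)}$ is an outer codeword that differs from $z$ in at most $(8D+1)m$ positions. It thus suffices to show that a final number $N>0$ of disputed edges satisfies $N\ge\kappa\delta n/10$.

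Let $\phi(u)$ be the fraction of disputed edges at $u$, so that $\sum_u\phi(u)=N/D$. Let $\mathsf A$ be the normalized adjacency operator. Form a matrix $U$ by taking row $i$ from the row neighbor of $u$ with label $i$. Form $V$ from the column neighbors in the same way. Since $W_u$ cannot be improved,~(\ref{eq:agree}) gives
\[
2\kappa\phi(u)\le\Pr_{i,j}[U_{ij}\ne V_{ij}].
\]
If $U_{ij}\ne V_{ij}$, then in the square at $u$ with labels $(i,j)$, one of the two edges not containing $u$ is disputed. So the right-hand side is at most $4(\mathsf A\phi)(u)$.

On functions that depend only on $(e,e')$, the eigenvalues of $\mathsf A$ are $1,0,0,-1$. On their orthogonal complement, $\mathsf A$ has norm at most $\lambda$, by Lemma~\ref{lem:gap}. Therefore
\[
\kappa\|\phi\|^2\le2\langle\phi,\mathsf A\phi\rangle\le\frac{N^2}{2D^2n}+2\lambda\|\phi\|^2 .
\]
Since $\lambda\le\kappa/4$, we get $\|\phi\|^2\le N^2/(\kappa D^2n)$.

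Next, take a disputed edge $uu'$. The two rows or columns differ in at least $\delta D$ entries. Each of the corresponding squares contains another disputed edge, which either is opposite to $uu'$ or meets $u$ or $u'$. Hence
\[
\delta\le\mathrm{opp}(uu')+2\phi(u)+2\phi(u'),
\]
where $\mathrm{opp}(uu')$ is the fraction of the $D$ opposite edges that are disputed.

The edges with a given type and label form two copies of $G$. Averaging over opposite edges maps between these copies by $P_1^k$ or $P_2^k$. If they contain $N'$ and $N''$ disputed edges, then the sum of $\mathrm{opp}$ over those edges is at most $2N'N''/n+2\lambda\sqrt{N'N''}$. Summing over all disputed edges gives
\[
\delta N\le\frac{N^2}{n}+\lambda N+4D\|\phi\|^2\le\lambda N+\frac{5N^2}{\kappa n}.
\]
As $\lambda\le\delta/2$, this yields $N\ge\kappa\delta n/10$. \hfill$\blacksquare$

\end{document}
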